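\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{The Complexity of Functions out of Higher Truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}
\newcommand{\bproj}[1]{\lvert #1\rvert}
\newcommand{\sm}[1]{\Sigma\left(#1\right).\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fac}{\mathsf{Fac}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Mat}{\mathrm{Mat}_3}
\newcommand{\ib}{\bar\imath}

\begin{document}

\begin{abstract}
In homotopy type theory, a function from $A$ into an $m$-type need not factor through the truncation $\trunc nA$ if $m>n$. Kraus described the functions that do for $n=-1$. Capriotti, Kraus and Vezzosi gave a criterion for $m=n+1$ and asked which conditions are needed in the remaining cases. We determine the exact complexity of this question in every case, for functions between families of finite complexes. It is $\Sigma^0_1$-complete for $n=-1$, $\Pi^0_2$-complete for $m=n+1\geq1$, and $\Sigma^1_1$-complete in all remaining cases. In precisely the cases that were left open, there is therefore no first-order criterion, and a factorisation can exist without any being computable, or even hyperarithmetical. We give an ``algebraic'' proof, and a ``Diophantine'' proof that covers fewer cases with much simpler types. As an application, we show that excluded middle is not conservative for the existence of functions between truncations of finite higher inductive families.
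\end{abstract}

\maketitle

\section{Introduction}

The $n$-truncation $\trunc nA$ of a type $A$ is obtained by filling all spheres of dimension above $n$; a topologist would call it the $n$-th Postnikov section. By its universal property, every function from $A$ into an $n$-type factors through $\bproj-:A\to\trunc nA$~\cite[Chap.~7.3]{HoTT}. Suppose that the codomain of $f:A\to B$ is only an $m$-type, for some $m>n$. Then $f$ may or may not factor, and one would like to tell which by inspecting $f$.

For $n=-1$ and $m=0$, the function factors exactly if any two of its values are equal~\cite{KECA}. Kraus extended this to $n=-1$ and all $m$ by means of a tower of coherence conditions~\cite{Kraus}. Capriotti, Kraus and Vezzosi settled the diagonal $m=n+1$: there, $f$ factors exactly if it is null on all $(n+1)$-st loop spaces~\cite[Thm.~2.1]{CKV}. They end their paper with a table of all pairs $(n,m)$, in which the region
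\begin{equation}\label{eq:open}
 n\geq0,\qquad n+2\leq m\leq\infty
\end{equation}
is marked as unsolved, and they ask which conditions on $f$ make it factor in these cases.

An answer can be of two kinds. It can be a \emph{criterion}, that is, a statement about the points and paths of $A$ and $B$ which one checks, as on the diagonal. Or it can translate a factorisation into other \emph{data}, such as infinite coherent families of paths, which one still has to find. Any construction of the truncation from simpler colimits, for instance~\cite{Rijke}, leads to an answer of the second kind.

In this paper, we show that~\eqref{eq:open} is exactly the region in which no criterion exists, even for finite data. We consider functions between families of finite complexes. These can be coded by numbers, so the set of those that factor has a logical complexity, and we compute it for all $n$ and $m$. Outside~\eqref{eq:open}, two quantifiers over numbers suffice. Everywhere inside, the set is $\Sigma^1_1$-complete: the question is as hard as asking whether a computable, infinitely branching tree has an infinite branch. In topological language, one special case reads as follows. \emph{There are a finite $3$-complex $A$ and a finite $4$-complex $B$ such that the set of maps $A\to B$ which factor up to homotopy through $A\to K(\pi_1A,1)$ is $\Sigma^1_1$-complete.}

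The reason is divisibility. A homology class of a finite complex $A$, in degree $n+2$, can become infinitely divisible in $\trunc nA$ without becoming zero. A factorisation then has to choose a compatible sequence of roots of an element of $\pi_{n+2}(B)$. We construct a finite complex $B$ in which such choices can encode the branches of any computable tree.

Undecidability as such is familiar in homotopy theory. It follows from the word problem, and \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner proved it for the extension problem with simply connected target~\cite{Ext}; see also Manin~\cite{Manin}. These problems are $\Sigma^0_1$, since a positive answer has a finite witness. Baumslag, Dyer and Miller realised all recursively presented abelian groups in the homology of finitely presented groups~\cite{BDM}, and Nabutovsky and Weinberger used this to reach higher levels of the arithmetical hierarchy~\cite{NW}. Our use of Higman's embedding theorem follows their example. For infinite spaces, obstruction theory has been studied with descriptive set theory~\cite{Meadows}. We know of no earlier result that places a homotopy factorisation problem for finite complexes outside the arithmetical hierarchy.

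\smallskip
\textbf{Outline.}
Section~\ref{sec:statement} states the theorem and proves the upper bounds. The lower bounds are proved in Section~\ref{sec:algebraic}. Section~\ref{sec:dioph} gives a second argument for a part of the region~\eqref{eq:open}, with a sphere as codomain and no fundamental group other than $\Z$. It also determines when the problem is decidable for simply connected types. Section~\ref{sec:application} contains the application to excluded middle, and Section~\ref{sec:big} compares the results.

\smallskip
\textbf{Setting.}
By \emph{HoTT} we mean the theory of~\cite{HoTT} with univalence, pushouts and truncations. Except in Section~\ref{sec:application}, we reason classically about its interpretation in simplicial sets~\cite{KL,LS}, and we freely use textbook algebraic topology. A criterion that is provably correct in HoTT is correct in this model, so our negative results apply to the theory. For recursion theory we refer to~\cite{Rogers}. Completeness is meant with respect to computable many-one reductions.

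\section{The Statement of the Theorem}\label{sec:statement}

We first fix some notation. An \emph{instance} $I$ is a pair of maps $A\xrightarrow fB\to T$ between finite simplicial sets. We regard $T$ as a context, and write $f_t:A_t\to B_t$ for the induced map of homotopy fibres over $t:T$. The instance is \emph{closed} if $T$ is a point. For $-1\leq n<m\leq\infty$, we put
\begin{equation}
 \Fac_{n,m}(I):\equiv\Pi_{t:T}\,\sm{g:\trunc n{A_t}\to\trunc m{B_t}}\ g\circ\bproj-=\bproj-\circ f_t ,
\end{equation}
where $\trunc\infty X$ stands for $X$. We call $I$ \emph{solvable} if this type is inhabited in the model, and we write $\Sol(n,m)$ for the set of codes of solvable instances. We will describe instances by explicit cells and attaching maps. Simplicial approximation turns such descriptions into codes effectively.

Truncations have computable models. Given a map $X\to T$ of finite simplicial sets and $k\leq\infty$, let
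\[
 X\subseteq X^{[k]}\to T
\]
be the result of the small object argument for the horn inclusions and the inclusions $\partial\Delta^j\subseteq\Delta^j$ with $j\geq k+2$. The first map has $k$-connected homotopy fibres, and the second is a Kan fibration with $k$-truncated fibres. Such factorisations are unique up to equivalence~\cite[Chap.~7.6]{HoTT}, so $X^{[k]}$ models $\sm{t:T}\trunc k{X_t}$. Its simplices are finite terms. The faces, the degeneracies, the map to $T$ and the maps induced by maps of finite simplicial sets over $T$ are computable, uniformly in the input.

A \emph{solution} of $I$ is a simplicial map $A^{[n]}\to B^{[m]}$ over $T$ which extends $f$. A \emph{first-order condition} is a sentence about the structure just described whose quantifiers range over numbers and simplices, that is, over points, paths and higher paths.

\begin{theorem}\label{thm:main}
Let $-1\leq n<m\leq\infty$. The set $\Sol(n,m)$ is
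\begin{enumerate}
\item $\Sigma^0_1$-complete if $n=-1$;
\item $\Pi^0_2$-complete if $n\geq0$ and $m=n+1$;
\item $\Sigma^1_1$-complete if $n\geq0$ and $m\geq n+2$.
\end{enumerate}
In (2) and (3), hardness is witnessed by a computable sequence of instances $I_e$ in which, up to subdivision, only the function $f$ varies. If $n\geq1$, these instances are closed.
\end{theorem}

The instances $I_e$ in (3) are explicit higher inductive types and functions, and the type $\Fac_{n,m}(I_e)$ can be written down in HoTT effectively in $e$.

\begin{corollary}\label{cor:main}
Let $n\geq0$ and $m\geq n+2$.
\begin{enumerate}
\item No first-order condition is equivalent to solvability.
\item Some solvable instance has no hyperarithmetical solution.
\item Take any deductive system which is sound for the model and whose theorems form a $\Pi^1_1$ set. Then there is a solvable $I_e$ for which the system does not prove $\trunc{-1}{\Fac_{n,m}(I_e)}$.
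\end{enumerate}
\end{corollary}

The last part applies to HoTT extended by the axiom of choice and all true sentences of arithmetic, and it still applies after closing under the $\omega$-rule.

We will use the following reformulation throughout. Write
\[
 \eta:A\to\hat A:\equiv\sm{t:T}\trunc n{A_t}
\]
for the canonical map. Up to homotopy, $\hat A$ is obtained from $A$ by attaching cells of dimension at least $n+2$.

\begin{lemma}[``Total space'' formulation]\label{lem:total}
An instance is solvable if and only if it has a solution. If $B$ is a product $B_0\times T$ and $f_0:A\to B_0$ is the first component of $f$, this holds if and only if $\bproj-\circ f_0:A\to\trunc m{B_0}$ extends along $\eta$ up to homotopy.
\end{lemma}

\begin{proof}
By currying and the distributivity of $\Pi$ over $\Sigma$, the type $\Fac_{n,m}(I)$ is the type of homotopy-coherent diagonals in the square formed by $\eta$ and $\sm{t:T}\trunc m{B_t}\to T$. These two maps are modelled by the cofibration $A\subseteq A^{[n]}$ and the fibration $B^{[m]}\to T$. Hence such a diagonal exists exactly if a strict one does. In the case of a product, the second map is the projection $\trunc m{B_0}\times T\to T$.
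\end{proof}

Being a solution is an arithmetical property of a function on simplices, so $\Sol(n,m)$ is always $\Sigma^1_1$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A $\Sigma^1_1$-complete set is not $\Pi^1_1$. A first-order condition defines an arithmetical set of instances, which gives (1). By Kleene's theorem on restricted quantification~\cite[4D.3]{Mos}, the existence of a hyperarithmetical function with an arithmetical property is a $\Pi^1_1$ condition, which gives (2). In (3), the numbers $e$ for which there is a proof form a $\Pi^1_1$ subset of $\{e\mid I_e\text{ solvable}\}$, hence a proper one.
\end{proof}

Before we turn to the main case, let us see why the two known cases are simpler.

\smallskip
\textbf{The case $n=-1$.}
Here $\hat A$ is the union $T'$ of those components of $T$ that $A$ meets. We can therefore model $\eta$ by the inclusion of $A$ into the mapping cylinder of $A\to T'$, which is finite. A map from this cylinder to $B^{[m]}$ is a finite object, so $\Sol(-1,m)$ is $\Sigma^0_1$.

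For hardness, let $X$ be the $2$-complex of a finite group presentation. If $m\geq1$, a closed instance $S^1\to X$ is solvable exactly if the loop is trivial in $\pi_1X$. If $m=0$, the instance $1\to1\to X$ is solvable exactly if the universal cover of $X$ has a section, that is, if $\pi_1X$ is trivial. The word problem and the triviality problem for finite presentations are $\Sigma^0_1$-complete, by the theorems of Novikov--Boone and Adian--Rabin~\cite[Chap.~IV]{LyS}. This proves Theorem~\ref{thm:main}(1).

The same upper bound holds for closed instances with $n=0$, since $\trunc0A$ is finite. This is why the context $T$ is needed for $n=0$.

\smallskip
\textbf{The case $m=n+1\geq1$.}
By~\cite[Thm.~2.1]{CKV}, an instance is solvable exactly if all homomorphisms
\begin{equation}\label{eq:ckv}
 \pi_{n+1}(A_t,a)\to\pi_{n+1}(B_t,f(a))
\end{equation}
are trivial. This says that for every spherical $(n+1)$-simplex in a fibre of $A^{[\infty]}$ there is an $(n+2)$-simplex in the fibre of $B^{[\infty]}$ which contracts its image. Hence $\Sol(n,n+1)$ is $\Pi^0_2$.

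\section{The ``Algebraic'' Proof}\label{sec:algebraic}

It remains to prove the lower bounds in (2) and (3). We first construct the codomain, then the domain, and finally the functions between them.

We need Higman's embedding theorem~\cite{Higman}: a group with countably many generators and recursively enumerable relations embeds into a finitely presented group, and the images of the generators are computable. Our first lemma is a version for modules. An embedding alone would be useless to us, since it can make elements more divisible, and so we also ask for a retraction.

\begin{lemma}\label{lem:module}
Let $G$ be a finitely presented group, and let $D$ be a $\Z G$-module with generators $x_0,x_1,\ldots$ and recursively enumerable relations. Then there are a finitely presented group $\Gamma$, a homomorphism $G\to\Gamma$, a finitely presented $\Z\Gamma$-module $M$ with a single generator $v$, and maps
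\[
 D\xrightarrow{\ i\ }M\xrightarrow{\ \rho\ }D,\qquad\rho\circ i=\mathrm{id},
\]
where $i$ is $\Z G$-linear and $\rho$ is additive. From $k$ one can compute $\lambda\in\Z\Gamma$ with $i(x_k)=\lambda v$.
\end{lemma}

\begin{proof}
\emph{From the module to a ring.} Let $W$ be the free product of the monoid $G$ and the free monoid on letters $a,b$. Replace $x_k$ by $ba^kb$ in the relations of $D$, and let $R$ be the quotient of the monoid ring $\Z W$ by the two-sided ideal that the results generate. We get a $\Z G$-linear map $D\to R$.

Define an additive map $\Z W\to D$ by sending each \emph{special} word $g\,ba^kb$, where $g\in G$, to $gx_k$, and all other words to $0$. If $s$ is special and $w,w'\in W$, then $wsw'$ is special exactly if $w\in G$ and $w'=1$. For a relation $r$, the element $wrw'$ is therefore either a $G$-translate of $r$ or a combination of non-special words. In both cases it is sent to $0$. We obtain an additive retraction $R\to D$.

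\emph{From the ring to a group.} We can write $R=\Lambda/J$, where $\Lambda=\Z\langle a_1,\ldots,a_l\rangle$ is a free ring and $J$ is a recursively enumerable ideal. The matrix ring $\Mat(\Lambda)$ is finitely presented: it is generated by the matrix units $E_{pq}$ and the elements $a_j$, subject to the identities for matrix units and to $a_jE_{pq}=E_{pq}a_j$. It is also generated by the finitely many invertible matrices
\begin{equation}\label{eq:elem}
 1+cE_{pq},\qquad p\neq q,\quad c\in\{1,a_1,\ldots,a_l\}.
\end{equation}
Let $F$ be the free group on these. The surjection $\Z F\to\Mat(\Lambda)$ goes from a finitely generated ring to a finitely presented one, so its kernel is generated, as an ideal, by a finite set $K$.

The group generated by~\eqref{eq:elem} contains $1+\lambda E_{pq}$ for all $\lambda\in\Lambda$ and $p\neq q$. This follows from the usual Steinberg relations: multiplying two such matrices with the same indices adds the entries, and
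\[
 [1+\lambda E_{pq},\,1+\lambda'E_{qr}]=1+\lambda\lambda'E_{pr}\qquad(p,q,r\text{ distinct}).
\]
Let $H_0$ be the image of $F$ in $\mathrm{GL}_3(R)$. The ring $\Z H_0/(K)$ is the quotient of $\Mat(\Lambda)$ by the images of the elements $w-1$ with $w\in\ker(F\to H_0)$. These images lie in $\Mat(J)$, and they include $\lambda E_{12}$ for every $\lambda\in J$. They thus generate $\Mat(J)$, and $\Z H_0/(K)=\Mat(R)$.

Let $H\leq\mathrm{GL}_3(R)$ be generated by $H_0$ and the scalar matrices $g\cdot1$ with $g\in G$. For each generator of $G$, and for its inverse, add to $K$ one relation that expresses the scalar matrix as an element of $\Z H_0$. The resulting finite set $K'$ satisfies
\begin{equation}\label{eq:ring}
 \Z H/(K')=\Mat(R).
\end{equation}
The group $H$ is finitely generated. Its relations are recursively enumerable because $J$ is.

\emph{From the group to a module.} Let $H\times H$ act on $\Z H$ by $(h,h')\cdot x=hxh'^{-1}$. This module is generated by $1$, with the relations $(s,s)\cdot1=1$ for the generators $s$ of $H$, and its submodules are the two-sided ideals. By~\eqref{eq:ring}, $\Mat(R)$ is therefore a finitely presented $\Z[H\times H]$-module with one generator. Embed $H\times H$ into a finitely presented group $\Gamma$, and put
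\[
 M:=\Z\Gamma\otimes_{\Z[H\times H]}\Mat(R),\qquad v:=1\otimes1 .
\]
The same finite presentation presents $M$ over $\Z\Gamma$. As an abelian group, $M$ is a direct sum of copies of $\Mat(R)$, one for each coset of $H\times H$.

We map $G$ to $\Gamma$ by $g\mapsto(g\cdot1,1)$. Each of the maps $D\to R\to\Mat(R)\to M$, the second being the inclusion of scalars, is then $\Z G$-linear and has an additive retraction. Let $i$ be their composite. The scalar matrix $ba^kb$ is an explicit polynomial in the matrices~\eqref{eq:elem}, which gives the last claim.
\end{proof}

A finitely presented module is easily turned into a finite complex. We write $\tilde X$ for the universal cover of $X$, and $\mathrm{hur}:\pi_d(X)\to H_d(\tilde X)$ for the Hurewicz map.

\begin{lemma}\label{lem:space}
In the situation of Lemma~\ref{lem:module}, let $d\geq2$, and let $Y$ be a finite connected complex with $\pi_1Y=G$. There is a finite complex $Q\supseteq Y$ with $\pi_1Q=\Gamma$, together with a $\Z G$-linear map $\ib:D\to\pi_d(Q)$, computable on generators, and an additive map $\bar\rho:H_d(\tilde Q)\to D$ such that
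\[
 \bar\rho\circ\mathrm{hur}\circ\ib=\mathrm{id}.
\]
Moreover, there is a class $\alpha\in H^d(Q;M)$, with local coefficients, whose value on the sphere $\ib(x)$ is $i(x)$ for all $x\in D$.
\end{lemma}

\begin{proof}
Attach finitely many $1$- and $2$-cells to $Y$ to get a complex $X$ for which $Y\subseteq X$ induces $G\to\Gamma$. Let $\iota$ be the class of the sphere in $X\vee S^d$. For each defining relation $\lambda v=0$ of $M$, attach a $(d+1)$-cell along $\lambda\iota$, and call the result $Q$. Then $v\mapsto\iota$ defines a $\Z\Gamma$-linear map $M\to\pi_d(Q)$. Cellular homology gives $H_d(\tilde Q,\tilde X)=M$, and the composite
\[
 M\to\pi_d(Q)\to H_d(\tilde Q)\to H_d(\tilde Q,\tilde X)=M
\]
is the identity. We get $\ib$ and $\bar\rho$ by composing with $i$ and $\rho$. The class $\alpha$ is that of the cellular cocycle with value $v$ on the new $d$-cell and $0$ on the cells of $X$.
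\end{proof}

If $Y$ is a point, so that $D$ is just an abelian group, we denote this complex by $Q(D,d)$. Its dimension is at most $d+1$.

The groups $D$ that we need come from trees. This way of coding trees is standard in the theory of abelian groups, compare~\cite{FS}. A \emph{tree} is a non-empty set $S$ of finite sequences of natural numbers which is closed under prefixes. Let $D(S)$ be the abelian group with generators $x_\sigma$ for $\sigma\in S$ and relations
\[
 x_\sigma=|\tau|\cdot x_\tau\qquad\text{whenever $\tau$ is a child of $\sigma$},
\]
where $|\tau|$ is the length of $\tau$.

\begin{lemma}\label{lem:tree}
The tree $S$ has an infinite branch if and only if there is a homomorphism $\Q\to D(S)$ with $1\mapsto x_\emptyset$.
\end{lemma}

\begin{proof}
A branch $\sigma_0,\sigma_1,\ldots$ gives the homomorphism $1/k!\mapsto x_{\sigma_k}$.

Assume that $S$ is well-founded. The homomorphism $x_\sigma\mapsto1/|\sigma|!$ shows that $x_\emptyset\neq0$. It thus suffices to prove that $D(S)$ is \emph{reduced}, meaning that every homomorphism from $\Q$ to it is zero. Cyclic groups are reduced, and so are direct sums and extensions of reduced groups.

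Let $N_\sigma$ be presented by the generators and relations of the subtree with root $\sigma$, together with $x_\sigma=0$. It is a direct sum with one summand for each child $\tau$ of $\sigma$, and the quotient of that summand by the cyclic group $\langle x_\tau\rangle$ is $N_\tau$. By well-founded induction, all $N_\sigma$ are reduced. Finally, $D(S)/\langle x_\emptyset\rangle=N_\emptyset$.
\end{proof}

We now turn to the domain. It should be a finite complex whose truncation asks for divisibility.

\begin{definition}
Let $n\geq0$. A \emph{test of degree $d$} is a map $A\to T$ of finite complexes with the following properties.
\begin{enumerate}
\item[(T1)] $A$ is connected and $d$-dimensional. It has a single $d$-cell, and this cell is a cycle $z$.
\item[(T2)] There is a homomorphism $\theta:\Q\to H_d(\hat A;\Z)$ with $\theta(1)=\eta_*z$.
\item[(T3)] There is a class $u\in H^d(\hat A;\Q)$ with $\langle u,\eta_*z\rangle=1$.
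\end{enumerate}
\end{definition}

We write $S^k_\Q$ for the reduced mapping telescope of $S^k\xrightarrow2S^k\xrightarrow3\cdots$. It contains the first sphere $S^k$. For $k\geq2$, every homomorphism $\Q\to\pi_k(X)$ is induced by a map $S^k_\Q\to X$.

\begin{lemma}\label{lem:test}
For every $n\geq0$, there are tests of degrees $n+2$ and $n+3$. If $n\geq1$, we can take $T$ to be a point.
\end{lemma}

\begin{proof}
We begin with degree $n+2$. Apply Lemma~\ref{lem:module} to $D=\Q$ and the trivial group $G$. Although $\rho$ is only additive, it gives a pairing
\begin{equation}\label{eq:pairing}
 M\otimes_\Z\Z\Gamma\to\Q,\qquad x\otimes\gamma\mapsto\rho(\gamma^{-1}x),
\end{equation}
which is invariant under the diagonal action of $\Gamma$ and sends $i(1)\otimes1$ to $1$. We use it to form cup products of classes with coefficients in $M$ and in $\Z\Gamma$. Signs can be absorbed into $u$.

\emph{The case $n=0$.} Let $T:=Q(\Q,2)$, and let $A:=S^2\to T$ represent $\ib(1)$. The lift $A\to\tilde T$ has connected fibres and $\tilde T\to T$ has discrete fibres, so $\hat A=\tilde T$. Take $\theta:=\mathrm{hur}\circ\ib$, and let $u$ correspond to $\bar\rho:H_2(\tilde T)\to\Q$.

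\emph{The case $n\geq2$.} Let $Q:=Q(\Q,n)$, and glue
\[
 A:=Q\cup_{S^n}(S^n\times S^2)
\]
along $\ib(1):S^n\to Q$. Then $\pi_1A=\Gamma$, and (T1) holds for the top cell of $S^n\times S^2$. Here $\hat A=\trunc nA$.

The homomorphism $\ib$ gives a map $S^n_\Q\to Q$, and hence a map
\[
 (S^n_\Q\times*)\cup(S^n\times S^2)\to A\to\hat A.
\]
The remaining cells of $S^n_\Q\times S^2$ have dimension at least $n+2$. As $\hat A$ is an $n$-type, the map extends over them. The induced map on $H_{n+2}(S^n_\Q\times S^2)=\Q$ is the required $\theta$.

Pull back the class $\alpha\in H^n(Q;M)$ along the retraction $A\to Q$ given by the projection $S^n\times S^2\to S^n$. Let $\beta\in H^2(A;\Z\Gamma)$ be the image of
\[
 1\in\Z\Gamma=H^2(S^n\times S^2,S^n;\Z\Gamma)=H^2(A,Q;\Z\Gamma).
\]
Attaching cells of dimension at least $n+2$ does not change cohomology in degrees at most $n$, so both classes extend to $\hat A$. Put $u:=\alpha\smile\beta$. On $S^n\times S^2$, the classes $\alpha$ and $\beta$ are the generators of the two factors, with coefficients $i(1)$ and $1$. Hence $\langle u,\eta_*z\rangle=\pm1$.

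\emph{The case $n=1$.} We need a finitely presented group with $\Q$ in its third homology, and we obtain it by the method of~\cite{BDM}. The group $H:=(M\oplus\Z\Gamma)\rtimes\Gamma$ is finitely generated, with recursively enumerable relations. Its projections to $M$ and $\Z\Gamma$ are crossed homomorphisms. Let $u_0\in H^2(H;\Q)$ be the cup product of their classes. By~\eqref{eq:pairing}, it has value $\pm1$ on the torus spanned by the commuting elements $h_1:=(i(1),0)$ and $h_2:=(0,1)$ of $M\oplus\Z\Gamma$.

Embed $H$ into a finitely presented group $L$, and put $P:=L*_H(H\times\Z)$. This group is finitely presented, as it arises from $L$ by adding a generator $h_3$ that commutes with the finitely many generators of $H$. Its classifying space is $BL\cup_{BH}(BH\times S^1)$. The cross product of $u_0$ with the generator of $H^1(S^1,*)$ lies in
\[
 H^3(BH\times S^1,BH;\Q)=H^3(BP,BL;\Q).
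\]
Its image $u\in H^3(BP;\Q)$ has value $\pm1$ on the $3$-torus spanned by $h_1,h_2,h_3$.

Choose a finite presentation of $P$ that has $h_1,h_2,h_3$ among its generators and their three commutators among its relators. Let $A$ be its $2$-complex, together with the top cell of the $3$-torus. Then $\hat A=BP$, and (T1) and (T3) hold. The inclusion of $\langle h_1,h_2,h_3\rangle$ into $P$ factors through $i(\Q)\times\Z\times\Z$, whose third homology is $\Q$. This gives (T2).

\emph{Degree $n+3$.} Replace $A$ by $A\times S^1$ and, if $n=0$, also $T$ by $T\times S^1$. This replaces $\hat A$ by $\hat A\times S^1$, and we take the cross products of $z$, $\theta$ and $u$ with the fundamental classes of the circle.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
If $m=n+2$, let $d:=n+2$. Otherwise, let $d$ be the odd number among $n+2$ and $n+3$. In both cases, $d\leq m$ and
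\begin{equation}\label{eq:serre}
 \trunc m{S^d_\Q}\simeq K(\Q,d).
\end{equation}
This is clear for $m=d$. For odd $d$, it follows from Serre's theorem that $\pi_j(S^d)$ is finite for $j>d$.

By Kleene's normal form~\cite[Chap.~16]{Rogers}, there is a uniformly computable sequence of trees $S_e$ for which $\{e\mid S_e\text{ has an infinite branch}\}$ is $\Sigma^1_1$-complete. Put
\[
 D:=\bigoplus_eD(S_e),\qquad B_0:=Q(D,d).
\]
Let $r_e\in D$ be the root generator of the $e$-th summand, and let $\mu_e:S^d\to B_0$ represent $\ib(r_e)$. Take a test $A\to T$ of degree $d$, and let $q:A\to S^d$ collapse the $(d-1)$-skeleton. We define $I_e$ to be the instance with $B:=B_0\times T$ and first component $\mu_e\circ q$. It is computable from $e$. Using Lemma~\ref{lem:total}, we show that $I_e$ is solvable exactly if $S_e$ has an infinite branch.

Assume that there is a branch. By Lemma~\ref{lem:tree}, $\mu_e$ extends to a map $S^d_\Q\to B_0$. Truncating and using~\eqref{eq:serre}, we get
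\[
 \hat A\xrightarrow{\ u\ }K(\Q,d)\simeq\trunc m{S^d_\Q}\longrightarrow\trunc m{B_0}.
\]
The map $u\circ\eta$ and the composite $A\xrightarrow qS^d\to K(\Q,d)$ both have value $1$ on $z$. As $z$ generates $H_d(A)$, they represent the same rational cohomology class and are homotopic. The displayed map therefore extends $\bproj-\circ\mu_e\circ q$.

Conversely, let $g:\hat A\to\trunc m{B_0}$ be an extension. The map $\eta$ is surjective on fundamental groups, and $g\circ\eta$ factors through the simply connected space $S^d$. Hence $g$ lifts to a map $\tilde g$ into the universal cover $\trunc m{\tilde B_0}$. We choose the lift so that $\tilde g\circ\eta$ is homotopic to the pointed lift of $\bproj-\circ\mu_e\circ q$. Since $d\leq m$, truncation does not change $H_d(\tilde B_0)$, and we can form the composite
\[
 \Q\xrightarrow{\ \theta\ }H_d(\hat A)\xrightarrow{\ \tilde g_*\ }H_d(\tilde B_0)\xrightarrow{\ \bar\rho\ }D\longrightarrow D(S_e).
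\]
It sends $1$ first to $\eta_*z$, then to $\mathrm{hur}(\ib(r_e))$, and finally to $x_\emptyset$. By Lemma~\ref{lem:tree}, $S_e$ has an infinite branch.
\end{proof}

Lemma~\ref{lem:space} also shows that the criterion on the diagonal cannot be simplified.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $W_e$ be the $e$-th recursively enumerable set. We reduce the $\Pi^0_2$-complete set $\{e\mid W_e\text{ is infinite}\}$ to the triviality of~\eqref{eq:ckv}.

Let $Y$ be the product of $n+2$ copies of $S^1\vee S^1$, which is aspherical, and let $G:=\pi_1Y$. Let $P$ be the kernel of the homomorphism $G\to\Z$ that sends all standard generators to $1$. By the theorem of Stallings and Bieri (see~\cite{BB}), $P$ has a classifying space with finite $(n+1)$-skeleton, but is not of type $\mathrm{FP}_{n+2}$. Let $A$ be this skeleton, and let $j:A\to Y$ be induced by $P\leq G$. As $A$ is connected, it is enough to check~\eqref{eq:ckv} at one point.

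Assume $n\geq1$. By the Hurewicz theorem, $\pi_{n+1}(A)$ is the module of cycles in $C_{n+1}(\tilde A)$. It is not finitely generated, as $P$ is not of type $\mathrm{FP}_{n+2}$. Enumerate its elements computably as $z_0,z_1,\ldots$, and put
\[
 D_e:=\bigl(\Z G\otimes_{\Z P}C_{n+1}(\tilde A)\bigr)\big/\bigl\langle z_k\mid k<|W_e|\bigr\rangle.
\]
Since $\Z G$ is free over $\Z P$, all $z_k$ vanish in $D_e$ exactly if $W_e$ is infinite. Apply Lemma~\ref{lem:space} to $Y$, the module $\bigoplus_eD_e$ and $d=n+1$, and call the resulting complex $B$. Let $f_e:A\to B$ agree with $j$ on the $n$-skeleton and differ from it on the top cells by the cochain
\[
 C_{n+1}(\tilde A)\to D_e\xrightarrow{\ \ib\ }\pi_{n+1}(B).
\]
By naturality of difference cochains, $(f_e)_*(z_k)=j_*(z_k)+\ib(z_k)$. The first summand is zero because $Y$ is aspherical, and $\ib$ is injective. So the closed instance $f_e$ is solvable exactly if $W_e$ is infinite.

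If $n=0$, take $T:=Y$. The fundamental group of the fibre of $j$ is the kernel of the map from the free group $\pi_1A$ onto $P$. Enumerate this kernel as $z_0,z_1,\ldots$, and let $L_e$ be the quotient of $\pi_1A$ by the relations $z_k$ with $k<|W_e|$. As $P$ is not finitely presented, all $z_k$ vanish in $L_e$ exactly if $W_e$ is infinite. By Higman's theorem, the free product of the $L_e$ embeds into the fundamental group of a finite complex $B_0$. We take $B:=B_0\times T$, and let the first component of $f_e$ induce $\pi_1A\to L_e\to\pi_1B_0$.
\end{proof}

\section{The ``Diophantine'' Proof}\label{sec:dioph}

The complexes of the last section have very complicated fundamental groups, and one could suspect that these are the only source of the difficulty. Our second proof shows that they are not. It uses the encoding of quadratic equations by Whitehead products from~\cite{Ext}. We let a circle in the context repeat finitely many equations infinitely often, in the spirit of Harel's domino problems~\cite{Harel}.

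\begin{theorem}\label{thm:dioph}
Let $n\geq0$ be even, let $d:=n+2$, and let $2n+3\leq m\leq\infty$. There is a finite complex $T\supseteq A:=S^d\vee S^d$ with $\pi_1T=\Z$ and the following property. For $c\in\Z$, consider the instance with $B:=S^d\times T$ whose first component $A\to S^d$ has degrees $(1,c)$. The set of those $c$ for which it is solvable is $\Sigma^1_1$-complete.
\end{theorem}

\begin{proof}
Code the nodes of all trees $S_e$ by distinct integers, and let $c_e$ be the code of the root of $S_e$. The relation ``$s'$ codes a child of the node coded by $s$'' is computable. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}, it holds exactly if a fixed finite system of polynomial equations in $s$, $s'$ and a tuple $y$ has an integer solution $y$. With auxiliary variables we can make all degrees at most two. With one more variable $w$, we homogenise the polynomials to quadratic forms $P_r(w,s,s',y)$.

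Take a copy of all variables for each $k\in\Z$, and consider the system
\begin{equation}\label{eq:system}
 P_r(w_k,s_k,s'_k,y_k)=0,\qquad w_k(w_k-w_{k+1})=0,\qquad w_k(s'_k-s_{k+1})=0 .
\end{equation}
In an integer solution with $w_0=1$ and $s_0=c_e$, we have $w_k=1$ for all $k\geq0$, and $s_0,s_1,\ldots$ is a branch of $S_e$. Conversely, a branch gives such a solution if we set all variables with $k<0$ to zero.

Start with the wedge of a circle $\tau$ and one $d$-sphere $\iota_x$ for each of the variables $x$ among $w,s,s',y$. Attach one $2d$-cell for each of the finitely many equations~\eqref{eq:system} with $k=0$. Its attaching map is obtained by reading $x_k$ as $\tau^k\iota_x$ and products as Whitehead products. This defines $T$, and $A$ consists of the spheres $\iota_w$ and $\iota_s$.

Up to homotopy, $\tilde T$ has one $d$-sphere for each variable and one $2d$-cell for each equation of the whole system~\eqref{eq:system}. Both $A$ and $\tilde T$ are $(n+1)$-connected, so $A\to\tilde T$ has $n$-connected fibres, and $\hat A=\tilde T$. A map from the $d$-skeleton of $\tilde T$ to $\trunc m{S^d}$ assigns an integer to each variable. The obstruction to extending it over a $2d$-cell is the value of the corresponding quadratic form, multiplied by the Whitehead square of the identity in $\pi_{2d-1}\trunc m{S^d}=\pi_{2d-1}S^d$. This square has infinite order because $d$ is even. By Lemma~\ref{lem:total}, the instance for $c_e$ is solvable exactly if $S_e$ has an infinite branch.
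\end{proof}

If there are no fundamental groups at all, only finitely many equations are available. The problem then becomes much easier, and the dividing line moves away from the diagonal.

\begin{theorem}\label{thm:sc}
For closed instances in which $A$ and $B$ are known to be simply connected, solvability is undecidable if $n\geq2$ and $2n+3\leq m<\infty$. It is decidable in all other cases.
\end{theorem}

\begin{proof}
\emph{The cases $n\leq1$ and $m=\infty$.} If $n\leq1$, then $\trunc nA$ is contractible, and the instance is solvable exactly if $f$ is null-homotopic on the $m$-skeleton. For $m=\infty$, we use Zabrodsky's theorem~\cite{Zab}: every map from a simply connected $n$-type with finitely generated homotopy groups to a simply connected finite complex is null-homotopic on each finite subcomplex. So $f$ factors exactly if it is null-homotopic. Homotopy of maps between finite complexes with simply connected target is decidable~\cite[Thm.~A]{FV}.

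\emph{The case $n\geq2$ and $m\leq2n+2$.} We may replace $A$ by its $(m+1)$-skeleton. Homotopy groups of simply connected finite complexes can be computed with explicit generators~\cite{FFWZ}. We can thus check the necessary condition $\pi_{n+1}(f)=0$, and we assume that it holds.

Build a finite complex $X\supseteq A$ by killing $\pi_{n+1},\ldots,\pi_m$. Then $\trunc mX=\trunc nA$ and $\dim X\leq m+1$, so the instance is solvable exactly if $f$ extends to a map $X\to B$. Build a finite complex $B'\supseteq B$ by killing $\pi_{n+2},\ldots,\pi_{m+1}$. By obstruction theory, $A\to B'$ extends to $X$, uniquely up to homotopy relative to $A$. We find an extension by searching through subdivisions. It remains to decide whether it lifts, relative to $A$, along $B\to B'$.

By~\cite{Lift}, a lifting-extension problem against a map of simply connected finite complexes with $k$-connected homotopy fibre is decidable if $k\geq1$ and $\dim X\leq2k+1$. This applies with $k=n+1$.

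\emph{The remaining case.} Integer solvability of bilinear systems $\sum_{i,j}a^r_{ij}\xi_i\zeta_j=b^r$ is undecidable. Indeed, the equations $\xi_0\zeta_0=1$ and $\xi_i\zeta_0=\xi_0\zeta_i$ force $\xi=\zeta$ and $\xi_0=\pm1$, so that any quadratic system can be expressed.

Let $d:=n+2$, and let $t$ generate $H^2(K(\Z,2))$. For even $d$, put $K:=K(\Z,2)$ and $w=w':=t^{d/2}$. For odd $d$, put $K:=K(\Z,2)\times K(\Z,n)^2$, and let $w$ and $w'$ be the products of $t$ with the two fundamental classes of degree $n$. In both cases $\{w,w'\}$ is a basis of $H^d(K)$ modulo torsion, and $ww'$ has infinite order. Consider the equations
\[
 \textstyle\sum_{i,j}a^r_{ij}x_iy_j=b^rww',\qquad\text{and, if $d$ is odd,}\quad2x_iw=0=2y_jw',
\]
in unknowns $x_i,y_j\in H^d(K)$. Modulo torsion, any solution has the form $x_i=\xi_iw$, $y_j=\zeta_jw'$ with $(\xi,\zeta)$ solving the bilinear system. Conversely, each such $(\xi,\zeta)$ gives a solution.

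Let $E$ be the homotopy fibre of the map $K\times K(\Z,d)^N\to K(\Z,2d)^L$ defined by these $L$ equations in $N$ unknowns. Then $E\to K$ has a section exactly if the bilinear system is solvable. The space $E$ is a simply connected $(2n+3)$-type of finite type, and it has a model with effective homology~\cite{Post}. By a search, we can therefore find a simply connected finite complex $B$ and a map $B\to E$ which is bijective on homology up to degree $m$ and surjective in degree $m+1$. Then $\trunc mB=E$.

Let $f$ be the inclusion of the $(n+1)$-skeleton $A$ of $B$. The fibres of $E\to K$ are $(n+1)$-connected, so $\trunc nA=K$, and a factorisation of $f$ is a section of $E\to K$. Conversely, every section is a factorisation, since any two lifts of $A\to K$ are homotopic for dimension reasons.
\end{proof}

\section{A Sample Application: A Function That Needs Excluded Middle}\label{sec:application}

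Corollary~\ref{cor:main} gives true statements that cannot be proved even classically. A small variation gives one that is provable classically, but not constructively. It lives in the first of the cases~\eqref{eq:open}, namely $n=0$ and $m=2$.

\begin{theorem}\label{thm:lem}
There are a higher inductive type $T$ with finitely many cells, all of dimension at most three, and a function $\mu:S^2\to T$ with the following property. Put $A_t:\equiv\sm{s:S^2}\mu(s)=t$. Then the type
\begin{equation}\label{eq:F}
 \Pi_{t:T}\,\sm{g:\trunc0{A_t}\to\trunc2{S^2}}\ \Pi_{(s,p):A_t}\ g(\bproj{(s,p)})=\bproj s
\end{equation}
is inhabited in HoTT with excluded middle, but has no closed term in HoTT.
\end{theorem}

\begin{proof}
Let $U$ and $V$ be the sets of those $k$ for which the $k$-th program, on input $k$, returns $0$ and $1$, respectively. They are disjoint and recursively enumerable, and no computable set separates them. Let $D$ be the abelian group with generators $x,y_0,y_1,\ldots$ and relations
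\[
 y_k=0\quad(k\in U),\qquad y_k=x\quad(k\in V).
\]
Let $T$ be the higher inductive type with the cells of $Q(D,2)$. Let $\mu$ and $\nu_k$ be the closed terms of the form $\lambda\iota$ that represent $\ib(x)$ and $\ib(y_k)$. The term $\nu_k$ is computable from $k$.

We first show in HoTT that~\eqref{eq:F} is logically equivalent to the type of homomorphisms
\begin{equation}\label{eq:hom}
 h:\pi_2(T)\to\Z\quad\text{with}\quad h(\mu)=1.
\end{equation}
Put $\hat A:\equiv\sm{t:T}\trunc0{A_t}$. As in Lemma~\ref{lem:total}, an element of~\eqref{eq:F} amounts to a function $g:\hat A\to\trunc2{S^2}$ with $g\circ\eta=\bproj-$. The map $\eta:S^2\to\hat A$ has connected fibres, and the fibres of $\hat A\to T$ are sets. By the long exact sequences, $\hat A$ is simply connected and $\pi_2(\hat A)\cong\pi_2(T)$. So $g$ gives a homomorphism~\eqref{eq:hom}. In the other direction, pointed maps between simply connected $2$-types correspond to homomorphisms of their second homotopy groups~\cite{BDR}. Thus $h$ gives $g:\hat A\to\trunc2{\hat A}\to\trunc2{S^2}$, and $h(\mu)=1$ says that $g\circ\eta=\bproj-$.

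Now assume excluded middle. The proof of Lemma~\ref{lem:module} deals only with explicitly enumerated groups and rings and needs no choice; for an explicit form of Higman's construction, see~\cite{Mik}. It can therefore be carried out with the sets of the theory, and it gives $\rho:M\to D$. The module $M$ is a family of abelian groups $M_b$ over $b:K(\Gamma,1)$, and the type $\sm{b:K(\Gamma,1)}K(M_b,2)$ has fundamental group $\Gamma$ and second homotopy module $M$ (see~\cite{LF} for these types). The recursion principle of $T$ gives a function into this type which is the identity on the generators of $\Gamma$ and sends $\iota$ to $v$. It induces a homomorphism $\pi_2(T)\to M$ with $\mu\mapsto i(x)$. We compose with $\rho$, and then with the homomorphism $D\to\Z$ that sends $x$ and the $y_k$ with $k\in V$ to $1$, and all other generators to $0$. The result satisfies~\eqref{eq:hom}.

Finally, suppose that~\eqref{eq:F} has a closed term in HoTT. We get a closed term $h$ as in~\eqref{eq:hom}. If $k\in U$, the equation $i(y_k)=0$ follows from the defining relations of $\Gamma$ and $M$ by a finite calculation. The same calculation can be done in $\pi_2(T)$, so HoTT proves $h(\nu_k)=0$. In the same way, it proves $h(\nu_k)=1$ if $k\in V$. Let $b_k$ be the closed Boolean term that tests whether $h(\nu_k)=1$. HoTT has a model in computational cubical type theory, in which every closed Boolean term evaluates to, and is equal to, one of the two distinct truth values~\cite{CH}. Evaluating $b_k$ thus separates $U$ from $V$ computably, which is impossible.
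\end{proof}

\section{The Big Picture: Tame and Wild Cases}\label{sec:big}

Figure~\ref{fig:table} collects the results of Theorem~\ref{thm:main} in the layout of the table of~\cite{CKV}. The entries $\Sigma^1_1$ occupy exactly the cells that are marked there as unsolved.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
 n\,\backslash\,m&0&1&2&3&4&\cdots&\infty\\\hline
 -1&\Sigma^0_1&\Sigma^0_1&\Sigma^0_1&\Sigma^0_1&\Sigma^0_1&\cdots&\Sigma^0_1\\
 0&&\Pi^0_2&\Sigma^1_1&\Sigma^1_1&\Sigma^1_1&\cdots&\Sigma^1_1\\
 1&&&\Pi^0_2&\Sigma^1_1&\Sigma^1_1&\cdots&\Sigma^1_1\\
 2&&&&\Pi^0_2&\Sigma^1_1&\cdots&\Sigma^1_1\\
 3&&&&&\Pi^0_2&\cdots&\Sigma^1_1
\end{array}
\]
\caption{The class for which $\Sol(n,m)$ is complete. In the empty cells, every function factors.}\label{fig:table}
\end{figure}

The two tame families are tame for different reasons. In the first row, coherence data are needed, but for a finite instance they are finite. On the diagonal, the truncation can be infinite, but a factorisation is unique if it exists, so nothing has to be chosen. As soon as infinitely many choices have to be made, they can depend on each other like the steps along a branch of an arbitrary computable tree.

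Our results do not exclude a universal property of $\trunc nA$ in terms of coherence data, such as the one conjectured at the end of~\cite{Kraus}. They show that the existence of these data cannot be reduced to any first-order condition on the function. The simply connected case behaves differently: by Theorem~\ref{thm:sc}, the question can there be decided by an algorithm up to $m=2n+2$.

The algebraic proof reaches the boundary $m=n+2$, but it needs fundamental groups produced by Higman's theorem. The Diophantine proof needs only the group $\Z$, but it starts at $m=2n+3$, where Whitehead products appear. We do not know whether the problem is arithmetical in the range $n+2\leq m\leq2n+2$ if all fundamental groups are abelian.

\end{document}
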